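# The finite reflection groups of rank two over division rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldron and Taylor recently classified the imprimitive quaternionic reflection groups of rank two. We remove both hypotheses, "quaternionic" and "imprimitive". We list all finite irreducible reflection groups of rank two over all division rings of characteristic zero, determine the isomorphisms among them, and give the smallest division ring over which each is defined. Infinitely many of the primitive groups are neither complex nor quaternionic, but all of them have Schur index at most two.

## 1. Introduction

Let $D$ be a division ring of characteristic zero. A *reflection* is an element $g\in GL_2(D)$ with $\operatorname{rank}(g-1)=1$. In this paper a *reflection group* is a finite irreducible subgroup of some $GL_2(D)$ that is generated by reflections. It is *imprimitive over $D$* if it permutes two complementary lines in $D^2$. An *isomorphism* of reflection groups, possibly over different division rings, is a group isomorphism that matches their sets of reflections.

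**Previous results.** Shephard and Todd [ST] treated $D=\mathbb C$, and Cohen [C] treated $D=\mathbb H$. Waldron [W1] and Taylor [T] corrected Cohen's list of imprimitive groups of rank two. The main theorem of [W1] lists these groups in a canonical form, unique apart from two kinds of coincidence. The systems of imprimitivity were determined in [T, W2], and the primitive groups with imprimitive complexification were revised in [T, W3]. All of this concerns $D\subseteq\mathbb H$.

For general $D$, Amitsur [A] solved the rank one problem. Banieqbal [B] classified the finite subgroups of $GL_2(D)$, with the division rings mostly implicit (see [BCV, §1]). Our groups necessarily occur among his. As far as I know, the reflection groups have not been determined before, and we do not use his classification.

**New results.** Theorem A classifies all reflection groups of rank two, primitive or not, over all $D$. Theorem B extends Waldron's theorem, including its uniqueness statement, from $\mathbb H$ to every $D$. In positive characteristic a finite irreducible group spans a finite simple ring, so that case reduces to the classical one of finite fields.

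**Notation.** We write $\zeta_n=e^{2\pi i/n}$ and $\mu_n=\langle\zeta_n\rangle$. The symbol $(\alpha,\beta)_F$ denotes a quaternion algebra, and $\mathbb H_{\mathbb Q}=(-1,-1)_{\mathbb Q}$ has basis $1,\mathbf i,\mathbf j,\mathbf k$. The standard binary polyhedral groups containing $Q_8=\langle\mathbf i,\mathbf j\rangle$ are $\mathcal T,\mathcal O,\mathcal I$. Conjugation by $x$ is $\operatorname{ad}x$, and $K'$ is the derived group of $K$. A *Z-group* is a group whose Sylow subgroups are all cyclic. Finally, $\mathbb Q[G]$ is the rational span of a matrix group $G$.

**Quoted results.** Besides textbook material, we use the following facts and the quaternionic rows of Table 1 below.

- **(R1)** [A; SW, 2.1.4] A finite subgroup of $D^\times$ is a Z-group, a dicyclic group, $\mathcal O$, $\mathcal I$, or $M\times K_0$. In the last case $K_0\in\{Q_8,\mathcal T\}$ and $M$ is a Z-group of order prime to $|K_0|$. Amitsur gives exact arithmetic conditions for which of these occur; we call those *Amitsur groups*.
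- **(R2)** [HS; see also Hi] A finite quasisimple subgroup of $GL_2(D)$ is $SL_2(5)$ or $SL_2(9)$.
- **(R3)** If a simple component of a rational group algebra has index $d$, its centre contains $\zeta_d$ [BS]. For a 2-group, the division algebra of each component is a field $F$ or $(-1,-1)_F$ [R]. Real characters have Schur index at most 2. Over a number field, index equals exponent.
- **(R4)** [C, §4] There are six quaternionic reflection groups of rank two with primitive complexification. Their orders are 120, 720, 1440, 320, 1920 and 3840.
- **(R5)** [At, N] The faithful irreducible characters of $SL_2(5)$ and $SL_2(9)$ are real, of degrees $2,2,4,6$ and $4,4,8,8,10,10$. Each one of degree 4 has rational component $M_2((-1,-3)_{\mathbb Q})$. Its stabiliser in the outer automorphism group has order 2, and its extension to $2.S_5$ or $2.S_6$ takes a value of modulus $\sqrt3$ on the outer coset.

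## 2. The classification

By Lemma 1 below, each reflection group $G$ determines a division algebra $\Delta=\Delta(G)$ with $\mathbb Q[G]\cong M_2(\Delta)$.

### 2.1 The groups $G(K,H,\varphi)$

A *triple* consists of an Amitsur group $K$, a normal subgroup $H$, and an automorphism $\varphi$ of $\bar K=K/H$. We require that $\varphi^2=1$ and that the elements inverted by $\varphi$ generate $\bar K$. Following Cohen, put
$$G(K,H,\varphi)=\{\operatorname{diag}(x,y):\varphi(xH)=yH\}\rtimes\langle s\rangle,\qquad s=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Two triples are *equivalent* if they become isomorphic after replacing $\varphi$ by $\operatorname{ad}x\circ\varphi$ for some $x$ inverted by $\varphi$.

**Table 1.** The triples with $K$ noncyclic.

| $K$ | Condition on $H$ | Classes of $\varphi$ |
|---|---|---|
| Z-group or dicyclic | each element of $\bar K$ centralises or inverts $\bar K'$ | one for each unordered coprime factorisation $\lvert\bar K'\rvert=ab$ |
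| $M\times Q_8$ | $H\supseteq M'$ | inversion $\times\operatorname{ad}\mathbf k$ |
| $M\times\mathcal T$ | $H\supseteq M'$ | inversion $\times\operatorname{ad}(\mathbf i+\mathbf j)$ |
| $\mathcal O$ | none | $\operatorname{ad}(\mathbf i+\mathbf j)$; also $\beta$ if $H=1$ |
| $\mathcal I$ | none | $\operatorname{ad}\mathbf i$; also an outer involution if $H\ne\mathcal I$ |

Here $\beta$ fixes $\mathcal T$ and negates $\mathcal O\setminus\mathcal T$. In the first row, write $\bar K=\langle x,y\rangle$ with $y$ inverting $x$. For a Z-group take $\langle x\rangle=\bar K'$ with complement $\langle y\rangle$; for a dicyclic group use the standard generators. Then $\varphi$ is the automorphism inverting $x^a$, $y$ and $x^by$.

### 2.2 The groups $X_\kappa(t;a,b,c)$

Put $h=2^{t-1}$. We define three groups $P_\kappa$ of order $2^{t+2}$, each with a normal cyclic subgroup $U=\langle y\rangle$ of order $2^t$.

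- For $t\ge1$, $P_1$ is dihedral, generated by involutions $s_1,s_2$, and $y=(s_1s_2)^2$.
- For $t\ge2$, $P_2$ and $P_3$ are generated by $y$ and involutions $s_1,s_3$, with $s_3y=ys_3$ and $(s_1s_3)^2=y^h$. In $P_2$ we have $s_1ys_1=y^{-1}$, and in $P_3$ we have $s_1ys_1=y^{h-1}$.

Write $P_\kappa/U=\{1,v_1,v_2,v_3\}$, with $s_j\in v_j$. For pairwise coprime odd $a,b,c$, put
$$X_\kappa(t;a,b,c)=(C_a\times C_b\times C_c)\rtimes P_\kappa,$$
where $v_j$ centralises the $j$-th cyclic factor and inverts the other two. We impose three conditions.

**(X1)** $ab>1$. If $(\kappa,t)$ is $(1,1)$ or $(3,2)$, at least two of $a,b,c$ exceed 1.

This says exactly that the four-group acts faithfully on the cyclic group $C=C_{abc}\times U$. It therefore acts on $E=\mathbb Q(\zeta_{|C|})$. Let $F$ be its fixed field, and let $F(\sqrt{\alpha_j})$ be the fixed field of $v_j$.

**(X2)** The following algebra is a division algebra:
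$$\Delta=\begin{cases}(\alpha_1,\alpha_2)_F&\kappa=1,\ t=1,\\(\alpha_1,\,2+\zeta_{2^t}+\zeta_{2^t}^{-1})_F&\kappa=1,\ t\ge2,\\(\alpha_1,\alpha_3)_F&\kappa=2,3.\end{cases}$$

**(X3)** $(\kappa,t,b,c)\ne(2,2,1,1)$.

Parameters are *equivalent* if they differ by exchanging $a$ and $b$ when $\kappa\in\{1,3\}$, or by any permutation of $a,b,c$ when $(\kappa,t)=(3,2)$.

### 2.3 The groups $Y(W,\sigma,u)$

Let $n$ be even, and put $\varpi=\frac12(-1+\mathbf i+\mathbf j+\mathbf k)$. Let $W$ be one of the following subgroups of $(\mathbb C\otimes\mathbb H_{\mathbb Q})^\times=GL_2(\mathbb C)$:
$$T_n=\mu_n\mathcal T,\qquad O_n=\mu_n\mathcal O,\qquad I_n=\mu_n\mathcal I,$$
$$T_n^*=\langle\mu_n,Q_8,\zeta_{3n}\varpi\rangle,\qquad O_n^*=\langle\mu_n,\mathcal T,\zeta_{2n}(1+\mathbf i)/\sqrt2\rangle.$$
Then $\mathbb Q[W]=E\otimes\mathbb H_{\mathbb Q}$, where $E$ is the field of traces. Choose an automorphism $\sigma$ of $E$ of order two, with fixed field $F$, and write $E=F(\sqrt\alpha)$.

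Choose $u\in\{1,\mathbf i,\mathbf i+\mathbf j\}$ such that $\varphi=\sigma\otimes\operatorname{ad}u$ preserves $W$. This is automatic for $T_n,O_n,O_n^*$. For $T_n^*$ it means that $u=\mathbf i+\mathbf j$ exactly when $\sigma$ moves $\zeta_3$. For $I_n$ it means that $u=\mathbf i+\mathbf j$ exactly when $\sigma$ moves $\sqrt5$.

The fixed algebra of $\varphi$ is
$$\Delta=(-1,-1)_F\quad(u=1),\qquad\Delta=(u^2,-\alpha)_F\quad(u\ne1).$$
In the second case it is generated by $u$ and $\sqrt\alpha\,\mathbf k$. Now $\mathbb Q[W]$ is a two-dimensional right $\Delta$-module. Let $W$ act on it by left multiplication and let $s$ act as $\varphi$. This defines
$$Y(W,\sigma,u)=W\rtimes\langle s\rangle\subset GL_2(\Delta),$$
which spans $M_2(\Delta)$ by a dimension count. The construction extends Cohen's [C, §3], where $\sigma$ is complex conjugation and $u=1$.

For fixed $W$ and $\sigma$, call $u$ and $\tilde u$ *equivalent*, written $u\sim\tilde u$, if some $e\in E$ satisfies
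$$e\tilde uu^{-1}\in W,\qquad e\,\sigma(e)\,\tilde u^2=u^2.\tag{1}$$

Let $2^t$ be the 2-part of $n$, put $h=2^{t-1}$, and define $r$ modulo $2^t$ by $\sigma(\zeta_{2^t})=\zeta_{2^t}^r$. Let $n_+$ be the largest odd divisor of $n$ such that $\sigma$ fixes $\zeta_{n_+}$. We impose four conditions.

**(Y1)** $n_+\mid15$ if $W=I_n$, and $n_+\mid3$ otherwise.

**(Y2)** The relevant row below holds. Here $(\star)$ means that $t\le2$, or $r=-1$, or both $r=h-1$ and $u\ne\mathbf i+\mathbf j$.

| $W$ | Condition |
|---|---|
| $T_n$ | $(\star)$, and either $u=\mathbf i+\mathbf j$ or $3\mid n$ |
| $T_n^*$ | $(\star)$, and either $u=\mathbf i+\mathbf j$ or $3\nmid n$ |
| $I_n$ | $(\star)$, and either $u\ne1$ or $\gcd(n,60)>2$ |
| $O_n$ | $t=1$ and $u\sim\mathbf i+\mathbf j$; or $t\in\{2,3\}$; or $t\ge4$ and $r\equiv-1\pmod4$ |
| $O_n^*$ | $t\le2$; or $r=-1$ and $u\sim\mathbf i+\mathbf j$ |

**(Y3)** $\Delta$ is a division algebra.

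**(Y4)** $W\ne O_2,O_2^*$. If $W$ is $O_4$ or $I_4$, then $\sigma$ is not complex conjugation.

For given parameters, (X2) and (Y3) are decided by finitely many Hilbert symbols.

### 2.4 The theorems

**Theorem A.** *The reflection groups of rank two over division rings of characteristic zero form the following five disjoint classes.*

1. *The irreducible Shephard–Todd groups of rank two.*
2. *Cohen's six groups in (R4).*
3. *The groups $G(K,H,\varphi)$ of Table 1 with $H\ne1$. Here $\Delta=\mathbb Q[K]$.*
4. *The groups $X_\kappa(t;a,b,c)$ satisfying (X1)–(X3).*
5. *The groups $Y(W,\sigma,u)$ satisfying (Y1)–(Y4).*

*In classes 3–5, two groups are isomorphic if and only if their parameters are equivalent, and $\Delta(G)$ is the stated algebra. A group $G$ occurs as a reflection group over $D$ if and only if $\Delta(G)$ embeds in $D$.*

In particular, a reflection group that is primitive over some $D$ has Schur index at most two.

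**Theorem B.** *The imprimitive reflection groups over $D$ are the irreducible groups $G(K,H,\varphi)$ with $K\subset D^\times$. Cyclic $K$ gives the Shephard–Todd groups $G(m,p,2)$. For noncyclic $K$ the triples are those of Table 1. Inequivalent triples in that table give non-isomorphic groups, with only the following exceptions, both found in [W1]:*

- *$K=\mathcal T$, $H=C_2$ gives the same group as $(\mathcal O,1,\beta)$.*
- *For odd $m\ge3$, the dicyclic triple with $|K|=4m$, $H=C_2$, $\{a,b\}=\{1,m\}$ gives the same group as the one with $|K|=8m$, $H=1$, $\{a,b\}=\{2,m\}$.*

## 3. The enveloping algebra

**Lemma 1.** *Let $G\subset GL_2(D)$ be a reflection group. In a suitable basis, $\mathbb Q[G]=M_2(\Delta)$ for a division subring $\Delta\subseteq D$. Every isomorphism of reflection groups extends to their rational spans. So does every isomorphism between finite multiplicative subgroups of division rings.*

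*Proof.* The algebra $A=\mathbb Q[G]$ is semisimple, and it is simple because $G$ is irreducible. It contains at most two nonzero orthogonal idempotents. Averaging the powers of a reflection gives an idempotent of rank one. Hence $A\cong M_2(\Delta)$, and a system of matrix units supplies the basis.

Let $G$ act on $A$ by left multiplication. The fixed space of $g$ has dimension $\dim A$, $\frac12\dim A$ or $0$, according as $g$ is the identity, a reflection, or neither. A rational representation is determined by the dimensions of the fixed spaces of cyclic subgroups [Se, §13.1]. So for two isomorphic reflection groups, suitable multiples of these modules are isomorphic. They therefore have the same annihilator in the group algebra, which proves the second assertion. The third follows in the same way. ∎

Conversely, any embedding $\Delta\to D$ preserves ranks and irreducibility. This proves the last sentence of Theorem A.

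From now on $A=\mathbb Q[G]$, $F$ is its centre, and $d$ is the degree of $\Delta$. Fix $F\subset\mathbb C$ and write $A\otimes_F\mathbb C=\operatorname{End}V$. Then $\dim V=2d$, and each reflection fixes a subspace of dimension $d$. Every involution other than $-1$ is a reflection.

We call $G$ *monomial* if it is imprimitive over $\Delta(G)$ itself.

## 4. Imprimitive groups

We first recall Cohen's argument [C, (2.2)], which works over any $D$. Suppose $G$ permutes two lines. Some reflection exchanges them, and in a suitable basis it equals $s$. Let $N$ be the diagonal subgroup, $K$ the group of its first entries, and $H=\{x:\operatorname{diag}(x,1)\in N\}$. Then $s$ induces an automorphism $\varphi$ of $N/(H\times H)\cong\bar K$, and $G=G(K,H,\varphi)$.

The nondiagonal reflections are the matrices $\operatorname{diag}(x,x^{-1})s$ with $xH$ inverted by $\varphi$. So generation by reflections is exactly the condition defining a triple. Equivalent triples give isomorphic groups, since replacing $\varphi$ by $\operatorname{ad}x\circ\varphi$ amounts to choosing another nondiagonal reflection as $s$.

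For noncyclic $K$ the group is irreducible. Indeed, an invariant line would be spanned by $(1,\pm1)$, which forces $H=1$, $\varphi=1$ and $|K|\le2$.

**Proposition 2.** *Table 1 lists the equivalence classes of triples with $K$ noncyclic.*

*Proof.* For $K$ dicyclic, $\mathcal T$, $\mathcal O$ or $\mathcal I$, this is the enumeration in [W1, §§4–5] and [T, §3]. By (R1), two cases remain.

Suppose $K$ is a Z-group. Then $\bar K=\langle x\rangle\rtimes\langle y\rangle$, where $\langle x\rangle=\bar K'$ has odd order prime to that of $y$. Since inverted elements generate $\bar K$, the automorphism $\varphi$ inverts $\bar K/\bar K'$. Since $\operatorname{Aut}\langle x\rangle$ is abelian, $\varphi$ acts trivially on $\bar K/C_{\bar K}(x)$. This cyclic quotient therefore has order at most two. As $[x,y]$ generates $\langle x\rangle$, the element $y$ inverts $x$.

The complements to $\langle x\rangle$ are conjugate and odd in number. After an inner automorphism we may therefore assume $\varphi(y)=y^{-1}$. Write $\langle x\rangle=C_a\times C_b$, with $\varphi$ centralising $C_a$ and inverting $C_b$. Every coprime factorisation occurs, because the inverted elements $x^a,y,x^by$ generate $\bar K$. Composing with $\operatorname{ad}y$ exchanges $a$ and $b$. All inner automorphisms act on $\langle x\rangle$ as $\pm1$, so $\{a,b\}$ is a complete invariant.

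Now suppose $K=M\times K_0$. By coprimality, $H$, $\varphi$ and the set of inverted elements all decompose as products. Since $|M|$ is odd, the previous case shows that the image of $M$ is cyclic and inverted by $\varphi$. For $K_0$ there is one class for each normal subgroup. ∎

**Proposition 3.** *The monomial groups with $d>1$ are exactly those of class 3. Two of them are isomorphic only if their triples are equivalent.*

*Proof.* We claim that $\operatorname{diag}(1,0)\in\mathbb Q[G(K,H,\varphi)]$ if and only if $H\ne1$.

If $H\ne1$, average over $\operatorname{diag}(1,H)$. This also gives $\Delta=\mathbb Q[K]$, which is noncommutative exactly when $K$ is noncyclic. If $H=1$, the two diagonal entries define two embeddings of $N$ in $D^\times$. By Lemma 1 they have the same kernel on the group algebra of $N$, so $\operatorname{diag}(1,0)$ is not in the span. This proves the claim and the first assertion.

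Let $H\ne1$, and suppose that $G$ permutes a second pair of lines in $\Delta^2$. For $1\ne x\in H$, the only invariant lines of $\operatorname{diag}(x,1)$ are the axes. Hence every such element exchanges the two new lines, and $|H|=2$. By the claim and symmetry, the new lines are the eigenlines of a reflection that exchanges the axes. Rescale the basis so that this reflection is $s$.

Its conjugates are $\pm s$, so $N=\{\operatorname{diag}(x,\pm x):x\in K\}$. The matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ now normalises $G$ and exchanges the two pairs of lines. Thus the automorphisms of $G$ act transitively on such pairs.

By Lemma 1, an isomorphism between groups of class 3 can therefore be chosen so that its extension fixes $\operatorname{diag}(1,0)$. It then identifies the pairs $(K,H)$ and sends $s$ to a nondiagonal reflection. This is an equivalence of triples. ∎

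## 5. The structure of non-monomial groups

**Proposition 4.** *Suppose $G$ is not monomial and $d>1$. Then $d=2$, and one of the following holds.*

- *(a) $G$ is one of Cohen's six groups.*
- *(b) $G$ has a cyclic self-centralising normal subgroup $C$, spanning a field, with $G/C\cong C_2\times C_2$.*
- *(c) $G\cong Y(W,\sigma,u)$ for some $W,\sigma,u$.*

*Proof.* Let $G$ act on $A$ by conjugation. Every $G$-stable semisimple unital subalgebra is simple, since otherwise its central idempotents would make $G$ monomial. Also, $G$ contains no central product $Q_8\circ Q_8\cong D_8\circ D_8$, whose faithful rational component is $M_4(\mathbb Q)$.

Steps 1 and 2 adapt the standard Clifford-theoretic analysis of primitive groups; compare [R, N].

**Step 1: a maximal stable field.** Choose a maximal $G$-stable subfield $E\supseteq F$ of $A$. Put $W=C_G(E)$ and $Z=W\cap E$, a cyclic group. Then $E/F$ is Galois with group $\Gamma=G/W$.

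The spans of distinct cosets of $W$ are independent, because these cosets induce distinct automorphisms of $E$. Hence $C_A(E)=\mathbb Q[W]$. This algebra has centre $E$, so $E$ is a character field and $\Gamma$ is abelian.

The group $\Gamma$ freely permutes the eigenspaces of $E$ on $V$. If a reflection $g$ has order $k$ in $\Gamma$, it follows that
$$d=\dim V^g=\tfrac1k\dim V^{g^k}\le 2d/k.$$
So every reflection outside $W$ is an involution, and $\Gamma$ is an elementary abelian 2-group.

By maximality of $E$ we also have:
$$\text{if }N\trianglelefteq G\text{ and }N\subseteq W,\text{ then }E[N]\text{ is simple with centre }E.\tag{2}$$

**Step 2: a small normal subgroup.** Suppose $W\ne Z$. Let $N/Z$ be a minimal normal subgroup of $G/Z$ contained in $W/Z$. By (2), the centre of $N$ is $Z$. We show that $N=ZS$, where $S\trianglelefteq G$ is one of
$$Q_8,\qquad Q_8\circ D_8,\qquad SL_2(5),\qquad SL_2(9).\tag{3}$$

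If $N/Z$ is nonabelian, $N'$ is a central product of groups from (R2), each with centre $\{\pm1\}$. Two factors would give $Q_8\circ Q_8$, so there is only one.

Otherwise $N/Z$ is an elementary abelian $p$-group. Suppose $p$ is odd. The Sylow $p$-subgroup of $N$ is noncyclic with cyclic centre, so it has a noncentral element $x$ of order $p$. This element is conjugate to $\zeta x$ for some $\zeta\in Z$ of order $p$. Then $E[x]\cong E^p$ has too many orthogonal idempotents. Hence $p=2$.

Let $N_2$ and $Z_2$ be the Sylow 2-subgroups of $N$ and $Z$. If $|Z_2|=2$, then $N_2$ is extraspecial. Minimality excludes $D_8$, so $N_2$ is $Q_8$ or $Q_8\circ D_8$.

If $|Z_2|\ge4$, squaring induces a $G$-invariant homomorphism $N_2/Z_2\to Z_2/Z_2^2$, which is trivial by minimality. A symplectic basis for the commutator form therefore lifts to involutions. Since $D_8\circ D_8$ is excluded, $N_2=Z_2\circ D_8=Z_2\circ Q_8$, and this group has a unique subgroup $Q_8$. This proves the assertion.

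In each case $S/\{\pm1\}$ is a chief factor of $G$. Moreover $C_W(S)=Z$. Otherwise the same argument would give a second group from (3) commuting with $S$, and hence a copy of $Q_8\circ Q_8$.

The algebra $\mathbb Q[S]$ is simple. By (R3) and (R5), its character has degree 2 or 4.

**Step 3: degree 4 gives (a).** Here $\mathbb Q[S]=M_2(\Delta_0)$, where $\Delta_0=(-1,-1)_{\mathbb Q}$ for $S=Q_8\circ D_8$ and $\Delta_0=(-1,-3)_{\mathbb Q}$ otherwise. Put $B=C_A(S)$. Then $A=\mathbb Q[S]\otimes_{\mathbb Q}B$ and $\Delta\cong\Delta_0\otimes_{\mathbb Q}B$. Since index equals exponent, the division algebra $B$ has odd degree.

By Skolem–Noether, each reflection is $g=q\otimes f$ with $q\in\mathbb Q[S]$ and $f\in B$. If $f\notin F$, then $[F(f):F]\ge3$. Each eigenspace of $f$ then has relative dimension at most $1/3$, and so does the fixed space of $q\otimes f$. This is impossible. Hence $f\in F$ for every reflection, so $B=F$ and $d=2$.

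The group $S$ preserves a symplectic form on $V$, unique up to scalars. Its adjoint involution $\dagger$ is the $F$-linear extension of inversion on $S$. Each $g\in A^\times$ normalising $S$ multiplies the form by $\lambda(g)=g^\dagger g\in F$.

Suppose a reflection $g=fq$ has $\lambda=\lambda(g)\ne1$. Its fixed space is then isotropic, so its eigenvalues are $1,1,\lambda,\lambda$. The order of $\lambda$ divides $|\operatorname{Aut}S|$, whose prime divisors are 2, 3 and 5. Each of $\mathbb Q(\zeta_3),\mathbb Q(\zeta_4),\mathbb Q(\zeta_5)$ splits $\Delta_0$, whereas $F$ does not. Hence $\lambda=-1$, and $F$ contains $\sqrt{-\lambda(q)}$.

The number $\lambda(q)=q^\dagger q$ is a positive rational. Its square class defines a homomorphism on the stabiliser of the character in $\operatorname{Out}S$.

- For $S=Q_8\circ D_8$ this stabiliser is $S_5$, and $\lambda(1+\mathbf i)=2$. So the square class is 1 or 2.
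- In the other cases the class is 1 if $q$ acts as an inner automorphism. Otherwise (R5) gives $x\in S$ with $\operatorname{tr}(qx)^2/\lambda(q)=3$, so the class is 3.

In every case $\mathbb Q(\sqrt{-\lambda(q)})$ splits $\Delta_0$, a contradiction. Thus $G\subset Sp_4(\mathbb C)$, and $G$ is a quaternionic reflection group.

The chief factor $S/\{\pm1\}$ does not embed in $S_4$. So $S$ would fix every block of a system of imprimitivity of $V$, contrary to its irreducibility. Now (R4) gives (a).

**Step 4: degree 2.** Here $S$ is $Q_8$ or $SL_2(5)$, and $E[S]=E\otimes\mathbb H_{\mathbb Q}$. We show that $E[W]=E[S]$.

The group $W/ZS$ embeds in $\operatorname{Out}S$, which is $S_3$ or $C_2$. So there is a chain of normal subgroups of $G$ from $ZS$ to $W$ with cyclic quotients. Suppose one term $N$ satisfies $E[N]=E[S]$, and the next is $\langle N,g\rangle$. Write $g=qf$, where $q\in E[S]$ and $f$ centralises $E[S]$. Then $f$ is central in $E[\langle N,g\rangle]$, so $f\in E$ by (2). The claim follows by induction.

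Thus $W\subset GL_2(\mathbb C)$ and $d=|\Gamma|$. The quotient $W/Z$ is $A_4$, $S_4$ or $A_5$. For $S=Q_8$, this uses that $S/\{\pm1\}$ is a chief factor and $G/W$ is a 2-group.

In the remaining case $W=Z$, we have $C_A(E)=E$ and $2d=|\Gamma|$.

**Step 5: the index is 2.** In both cases of Step 4, $d$ is a power of 2. Suppose $d\ge4$. Then $\zeta_4\in F$ by (R3).

Choose involutions $s_1,\dots,s_k$ mapping to a basis of $\Gamma$. Conjugating them separately, we may put them in one Sylow 2-subgroup $P$.

If $W=Z$, put $B=A$ and $u_j=1$. Otherwise identify $P\cap S$ with $Q_8$, put $B=C_A(Q_8)$, and choose $u_j\in\mathbb H_{\mathbb Q}^\times$ acting on $Q_8$ as $s_j$ does. In either case $s_j=u_jf_j$, with $f_j\in B$ and $f_j^2\in\mathbb Q^\times$. By dimension, $B$ is the crossed product
$$B=\bigoplus_{\epsilon\in\{0,1\}^k}E\,f_1^{\epsilon_1}\cdots f_k^{\epsilon_k}.$$

Let $z=[f_j,f_l]\in E$, so that $[s_j,s_l]=[u_j,u_l]\,z$. The unit quaternions $u_j/|u_j|$ generate a 2-subgroup of $\mathcal O$. Hence $z$ has 2-power order. Since $f_j^2$ is central, $f_j$ inverts $z$. But $f_j$ fixes $\zeta_4$, so $z=\pm1$.

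The cocycle of $B$ is therefore $(\epsilon,\delta)\mapsto\pm\prod_j(f_j^2)^{\epsilon_j\delta_j}$. Its square is the coboundary of $\epsilon\mapsto\prod_j(f_j^2)^{\epsilon_j}$. Thus $B$ has exponent at most 2. So does $A$, which is $B$ or $\mathbb H_{\mathbb Q}\otimes B$. This contradicts $d\ge4$.

**Step 6: identification.** If $W=Z$, then $|\Gamma|=4$ and (b) holds with $C=Z$.

Otherwise $|\Gamma|=2$, and $G=W\rtimes\langle s\rangle$ for a reflection $s$. Up to conjugacy, $W$ is determined by $Z=\mu_n$ and a homomorphism from $\mathcal T$, $\mathcal O$ or $\mathcal I$ to $\mathbb C^\times/\mu_n$. Their abelianisations have orders 3, 2 and 1, and the two nontrivial homomorphisms from $\mathcal T$ are conjugate under $\mathcal O$. So $W$ is one of the groups in §2.3.

The involution $s$ normalises a Sylow 2-subgroup of $S$. After conjugating $s$ by $W$, this subgroup is the standard $Q_8$. Every element of order at most two in $\operatorname{Aut}Q_8=S_4$ is $A_4$-conjugate to $\operatorname{ad}u$ for some $u\in\{1,\mathbf i,\mathbf i+\mathbf j\}$. So we may assume that $s$ acts on $\mathbb Q[W]$ as $\sigma\otimes\operatorname{ad}u$. This gives (c). ∎

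## 6. The groups $X$

**Proposition 5.** *The non-monomial groups in Proposition 4(b) are exactly those of class 4. They are isomorphic if and only if their parameters are equivalent.*

*Proof.* **The possible groups.** No element of $C$ is a reflection, so $G$ is generated by involutions outside $C$. Two such involutions in different cosets cannot commute, since the crossed product $A$ would then be $M_4(F)$.

Write $G=C_{\rm odd}\rtimes P$, with $P$ a Sylow 2-subgroup, and decompose $C_{\rm odd}$ by the characters of $G/C$. The part with trivial character is a direct factor of $G$ of odd order, so it is trivial. The other parts are $C_a,C_b,C_c$.

Put $U=C\cap P=\langle y\rangle$, of order $2^t$. Then $t\ge1$, and $P$ is generated by involutions outside $U$. If $t=1$, then $P=D_8=P_1$.

Let $t\ge2$, and let $\iota\in U$ have order 4. Each element of $P$ acts on $U$ by an exponent $\pm1$ or $h\pm1$. For involutions $s,\tilde s$ in different nontrivial cosets, $(s\tilde s)^2$ is a nontrivial element of $U$ inverted by both.

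*Case 1: every involution outside $U$ inverts $\iota$.* Take such involutions $s_1,s_2$ in different cosets, and put $w=s_1s_2$. Then $w$ centralises $\iota$, so $Uw$ contains no involution. The squares of elements of $Uw$ fill out $U^2w^2$. Hence $w^2$ generates $U$, and $P=P_1$.

*Case 2: an involution $s_3\notin U$ centralises $\iota$.* It inverts only $\pm1$ in $U$. So the involutions in its coset are $\pm s_3$, and all involutions in the other two nontrivial cosets anticommute with it. Let $s_1$ be one of the latter.

If $s_3$ did not centralise $y$, it would anticommute with $y$. All involutions would then lie in the proper subgroup $\langle y^2,s_1,s_3\rangle$. So $s_3$ centralises $y$. If $t\ge3$ and $s_1$ centralised $\iota$, all involutions would lie in the proper subgroup $\langle\iota,s_1,s_3\rangle$. Therefore $s_1$ acts by $-1$ or $h-1$, and $P$ is $P_2$ or $P_3$.

Thus $G=X_\kappa(t;a,b,c)$, and (X1) holds.

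**Existence and the algebra.** Conversely, assume (X1). The group $P_\kappa$ is generated by involutions outside $U$: for $P_2$ use $s_1,s_3,ys_1$, and for $P_3$ use $s_1,s_3,ys_1s_3$. Their conjugates generate $X_\kappa$.

Every faithful irreducible character lies over a faithful character of $C$. So the only faithful simple component of the rational group algebra is the crossed product $A$ of $E$ by $G/C$. It has degree 4 over $F$.

Involutions outside $C$ have reduced trace zero. Hence $A\cong M_2(eAe)$ for $e=(1+s_1)/2$. In the three cases of (X2), respectively, put
$$\gamma=\sqrt{\alpha_2}\,s_2,\qquad\gamma=s_1s_2+s_2s_1,\qquad\gamma=\sqrt{\alpha_3}\,s_3.$$
The elements $\sqrt{\alpha_1}$ and $\gamma$ commute with $s_1$ and anticommute with each other. So $eAe=(\alpha_1,\gamma^2)_F$, which is the algebra in (X2). We obtain a reflection group exactly when this is a division algebra.

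**The monomial cases.** All reflections are involutions. By Proposition 3, $G$ is therefore monomial exactly when some reflection $s$ has conjugacy class $\{\pm s\}$.

Such an $s$ centralises $C_{\rm odd}$. By faithfulness it acts nontrivially on $U$, necessarily by $y\mapsto-y$. In the listed groups this forces $t=2$ and $\kappa\in\{1,2\}$. In $P_1=D_{16}$, noncentral involutions have four conjugates. In $P_2$, the involution $s$ must lie in $v_1$, so $b=c=1$. Conversely, in that case $s_1$ has class $\{\pm s_1\}$. This accounts for (X3).

**Isomorphisms.** The subgroup $C_{\rm odd}$ is the largest normal subgroup of odd order. If two of $a,b,c$ exceed 1, its centraliser is $C$. Otherwise its centraliser is $C_{\rm odd}\times P_0$, where $P_0$ is a nonabelian dihedral, semidihedral or generalised quaternion group.

In the latter situation $U$ is the only cyclic subgroup of index two in $P_0$, unless $P_0=Q_8$. That exception occurs only for $X_2(2;1,b,1)$, whose parameter $b$ is determined by its order. In all other cases an isomorphism preserves $C$, and hence $t$.

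All three nontrivial cosets of $C$ contain involutions exactly when $\kappa=3$. Otherwise exactly one coset contains none, and it centralises $U$ exactly when $\kappa=1$. So $\kappa$ is determined. These properties and the actions on $U$ also allow only the stated permutations of $v_1,v_2,v_3$.

Each stated permutation occurs. Exchange $s_1$ and $s_2$ in $P_1$; replace $s_1$ by $ys_1s_3$ in $P_3$; and exchange $s_1$ and $s_3$ in $P_3$ when $t=2$. ∎

## 7. The groups $Y$

In this section $G=Y(W,\sigma,u)$ satisfies (Y3), and $Z=\mu_n$. Put $S=\mathcal I$ if $W=I_n$, and $S=Q_8$ otherwise.

As in Step 6, each involution in $Ws$ has a $W$-conjugate acting as $\sigma\otimes\operatorname{ad}\tilde u$. Its *type* $\tilde u$ is $1$, $\mathbf i$ or $\mathbf i+\mathbf j$, according as its action on $S$ is trivial, nontrivial inner, or outer. An element with this action has the form $e\tilde uu^{-1}s$, and its square is $e\sigma(e)\tilde u^2u^{-2}$. Comparing with (1) gives
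$$u\sim\tilde u\iff Ws\text{ contains an involution of type }\tilde u.\tag{4}$$
In particular, equivalent parameters give isomorphic groups.

**Proposition 6.** *$G$ is generated by reflections if and only if (Y1) and (Y2) hold.*

*Proof.* The reflections are the complex reflections in $W$ and the elements $ws$ with
$$w\in L=\{w\in W:\varphi(w)=w^{-1}\}.$$
Let $W_1$ be generated by $L$ and the complex reflections. It is the intersection of $W$ with the subgroup generated by all reflections, so it is normal. We must decide when $W_1=W$.

This holds exactly when $W_1W'=W$ and $W_1\not\subseteq Z$. Indeed, these conditions force $W_1Z=W$, and then $W_1\supseteq W'$.

The second condition follows from the first unless $W=I_n$. In that case, $\mathbf k\in L$ if $u\ne1$, and complex reflections exist if $\gcd(n,60)>2$. If $u=1$ and $\gcd(n,60)=2$, there are no complex reflections. Moreover, if $zx\in L$ with $z\in Z$ and $x\in\mathcal I$, then $x^{-2}=z\sigma(z)$ is a scalar of odd order, so $x=\pm1$. This gives the last condition in row $I_n$.

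It remains to test whether $W_1$ maps onto $W/W'$. For $W=T_n,T_n^*,I_n,O_n,O_n^*$, this quotient is respectively
$$\mu_{n/2}\times C_3,\qquad\mu_{3n/2},\qquad\mu_{n/2},\qquad\mu_{n/2}\times C_2,\qquad\mu_n.$$
The first factor is given by the determinant, and $\varphi$ acts on it by $\sigma$. The extra factor $C_3$ is inverted exactly when $u=\mathbf i+\mathbf j$.

**Odd primes.** Split the $p$-part of $W/W'$ into the parts fixed and inverted by $\varphi$. The image of $L$ is the inverted part, since $L$ contains every $w^{-1}\varphi(w)$.

Complex reflections have order at most 5. Those of order 3 exist in $T_n^*$ exactly when $3\nmid n$, and in the other groups exactly when $3\mid n$. Those of order 5 exist only in $I_n$, exactly when $5\mid n$. When reflections of order $p$ exist, they generate all elements of order $p$ in $W/W'$; for $T_n$, use $\zeta_3\varpi$ and $\zeta_3^2\varpi$.

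So the requirement is that the fixed part be trivial, or that it have exponent $p$ and reflections of order $p$ exist. This is (Y1) together with the conditions on 3 in the first two rows.

**The prime 2, for $T_n,T_n^*,I_n$.** We must generate $\mu_h$ by determinants. There is nothing to do for $t=1$. For $t=2$ the reflection $\zeta_4\mathbf i$ suffices.

For $t\ge3$, complex reflections contribute only $\pm1$. So we need $w\in L$ whose determinant has order divisible by $h$. Since $\sigma$ inverts that determinant, $r$ must be $-1$ or $h-1$. If $r=-1$, take $w=\zeta_{2^t}$. If $r=h-1$ and $u\ne\mathbf i+\mathbf j$, take $w=\zeta_{2^t}\mathbf i$.

Suppose $r=h-1$ and $u=\mathbf i+\mathbf j$. Then $G/Z$ is $S_4$ or $S_5$, and its odd involutions are conjugate under $W/Z$. So every $w\in L$ equals $gz\varphi(g)^{-1}$ for some $g\in W$ and $z\in Z\cap L$. The 2-part of $z$ lies in $\mu_h$. Hence the 2-part of $\det w=z^2\det g/\sigma(\det g)$ lies in $\mu_{h/2}$, and generation fails. This proves that the condition is $(\star)$.

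**The prime 2, for $O_n,O_n^*$.** Call an element of $W$ *odd* if its image in $S_4$ is odd. We first show that, if $t=1$ or $r=-1$, then
$$L\text{ contains an odd element}\iff u\sim\mathbf i+\mathbf j.\tag{5}$$

Choose $e=\zeta/\sqrt2$, with $\zeta$ a root of unity of 2-power order, such that $e(\mathbf i+\mathbf j)\in W$. Since $\sigma\otimes1$ preserves $W$, the number $2e\sigma(e)$ lies in $\mu_{2^t}$. It is fixed by $\sigma$, so it is $\pm1$. By (1), $\mathbf i+\mathbf j$ is equivalent to $1$ or to $\mathbf i$. By (4), therefore, $u\sim\mathbf i+\mathbf j$ exactly when $Ws$ contains involutions of both parities in $\operatorname{Aut}Q_8$. This proves (5).

For $O_n$ with $t=1$, there are no complex reflections of even order, so (5) gives the answer. For $t=2,3$, the 2-part of $W/W'$ is generated by the reflections $\zeta_4\mathbf i$ and $\zeta_4(\mathbf i+\mathbf j)/\sqrt2$, together with $\zeta_8(1+\mathbf i)/\sqrt2$ when $t=3$.

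For $O_n$ with $t\ge4$, generation holds exactly when some $w\in L$ has determinant of order divisible by $h$. Again this forces $r\in\{-1,h-1\}$. If $r=-1$, take $\zeta_{2^t}$. If $r=h-1$, then $\sigma$ fixes $\sqrt2$. Take $\zeta_{2^t}(\mathbf i+\mathbf j)/\sqrt2$ when $u=\mathbf i+\mathbf j$, and $\zeta_{2^t}\mathbf i$ otherwise.

For $O_n^*$, an element generates the 2-part of $W/W'$ exactly when it is odd. Odd complex reflections exist exactly when $t\le2$. For $t\ge3$, the determinant of an odd element of $L$ forces $r=-1$, and (5) applies. ∎

**Proposition 7.** *Assume (Y1)–(Y3). Then $G$ is non-monomial exactly when (Y4) holds. In that case $G$ determines $W$, $\sigma$ and the equivalence class of $u$.*

*Proof.* Suppose first that (Y4) fails. For $O_4$ and $I_4$ we have $\alpha=-1$, and for $O_2^*$ we have $\alpha=-2$. In these cases $(u^2,-\alpha)_F$ splits for $u\ne1$, so $u=1$. For $O_2$, (Y2) gives $u\sim\mathbf i+\mathbf j$, and $e=1/\sqrt2$ gives $\mathbf i+\mathbf j\sim1$. So we may always take $u=1$. Then $\varphi(w)=\pm w$ for all $w\in W$, and $G$ permutes the eigenlines of $s$. Thus $G$ is monomial.

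Now assume (Y4). We claim that $E$ is the only $G$-stable two-dimensional semisimple $F$-subalgebra of $A$.

Any such subalgebra is centralised by $W'$, so it lies in $B=C_A(S)$. If $W=I_n$ and $\sigma$ moves $\sqrt5$, then $B=E$ and the claim holds.

Otherwise $B=E\oplus Ef$ is a quaternion algebra, where $f=u^{-1}s$. Each $w\in W$ has the form $e_wq$, with $e_w\in E$ and $q\in F\otimes\mathbb H_{\mathbb Q}$. On the trace-zero space $F\sqrt\alpha\oplus Ef$, it fixes $\sqrt\alpha$ and multiplies $Ef$ by $e_w/\sigma(e_w)$. If one of these ratios is not $\pm1$, it lies outside $F$. Then $F\sqrt\alpha$ is the only stable $F$-line, and the claim follows.

Suppose instead that all the ratios are $\pm1$. Then $\zeta_n^2\in F$, and also $\zeta_3\in F$ if $W=T_n^*$. Some ratio is $-1$, since $E\ne F$. So a Sylow 2-subgroup containing $s$ contains $Q_8$ and an element $w$ with $e_w\notin F$. It therefore spans $A$ over $F$.

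By (R3), $\Delta\cong(-1,-1)_F$. Hence $F$ contains none of $\zeta_3,\zeta_4,\zeta_5,\sqrt{-2}$. Together with (Y1), this gives $W\ne T_n^*$ and $n\in\{2,4\}$.

If $n=2$, then $W$ is $O_2$ or $O_2^*$. If $n=4$, then $\alpha=-1$, so $u=1$. Condition (Y2) excludes $T_4$. The group $O_4^*$ is excluded because $e_w=(1+\zeta_4)/2$ has ratio $\zeta_4$. This leaves $O_4$ with $F=\mathbb Q(\sqrt2)$ and $I_4$ with $F=\mathbb Q(\sqrt5)$. All these cases contradict (Y4), which proves the claim.

In particular, $A$ has no stable subalgebra $F\times F$, so $G$ is not monomial. By Lemma 1, an isomorphism between two such groups matches the fields $E$, and hence the subgroups $W=C_G(E)$ and their determinant-one subgroups. This determines $n$ and the family of $W$. Since $E$ is abelian over $\mathbb Q$, it also determines $\sigma$. Finally, (4) determines the class of $u$. ∎

## 8. Proofs of the theorems

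*Proof of Theorem A.* If $d=1$, then $\Delta$ is a number field and $G$ is a Shephard–Todd group. If $d>1$ and $G$ is monomial, apply Propositions 2 and 3. Otherwise apply Propositions 4–7. These propositions also prove existence and the isomorphism statements.

The classes are disjoint. Only class 1 has $d=1$. Among the others, only class 2 has $V$ primitive, and only class 3 is monomial. The groups of class 4 are supersolvable, while those of class 5 are not. ∎

*Proof of Theorem B.* By §4, it remains to locate the triples with $H=1$ in Theorem A. For these, $G=K\rtimes\langle\varphi\rangle$, and the reflections are the involutions other than $-1$.

The following identifications are known [W1; T, §3]. Dicyclic $K$ of order $4m$ with $\{a,b\}=\{1,m\}$ gives $G(2m,m,2)$. The triples for $\mathcal T,\mathcal O,\mathcal I$ whose automorphisms are written as $\operatorname{ad}$ in Table 1 give $G_{12},G_{13},G_{22}$. The triples with $H=1$ named in Theorem B give the stated groups of class 3.

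The remaining triples are as follows.

| $K$ | $G(K,1,\varphi)$ |
|---|---|
| Z-group $C_{ab}\rtimes C_{2^{t+1}c}$, $c$ odd | $X_1(t;a,b,c)$ |
| dicyclic of order $4ab$, $b=2^{t-1}c$, $c$ odd, $t\ge2$ | $X_2(t;a,1,c)$ |
| $C_c\times Q_8$, $c>1$ | $X_2(2;1,c,1)$ |
| $C_c\times\mathcal T$, $c>1$ | $Y(T_{2c},\text{complex conjugation},\mathbf i+\mathbf j)$ |
| $\mathcal I$, $\varphi$ outer | $Y(I_2,\sqrt5\mapsto-\sqrt5,\mathbf i+\mathbf j)$ |

In the first row $t\ge1$, because an involution in $D^\times$ is central. There take $s_1=s$ and $s_2=sy_0$, where $y_0$ generates the 2-part of the complement. In the next two rows take $s_1=s$ and $s_3=sy_0$, where $y_0$ is the standard generator of order 4 called $y$ in §2.1. The defining relations of §2.2 then hold. In the last two rows, take $W=K$ and extend $\varphi$ to $\mathbb Q[K]$ by Lemma 1.

Inequivalent triples have inequivalent parameters in the right-hand column. By Theorem A there are no further coincidences. ∎

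## 9. Examples

**The quaternionic case.** Take $\sigma$ to be complex conjugation and $u=1$. Then (Y2) gives $T_n$ with $6\mid n$, $O_n$ with $4\mid n$, $O_n^*$ with $8\nmid n$, and $I_n$ with $\gcd(n,60)>2$. Condition (Y4) removes $O_2^*$, $O_4$ and $I_4$. This recovers the corrected list in [T, §4] and [W3], including its three imprimitive exceptions.

**An infinite family outside $\mathbb H$.** For $k\ge1$, take $W=T_{2\cdot3^k}$, let $\sigma$ be complex conjugation, and let $u=\mathbf i$. Then $\Delta=(-1,3)_F$, where $F=\mathbb Q(\zeta_{3^k})\cap\mathbb R$. The algebra $(-1,3)_{\mathbb Q}$ is a division algebra and $[F:\mathbb Q]$ is odd, so $\Delta$ is a division algebra. It splits at every real place, so it does not embed in $\mathbb H$. These reflection groups are therefore neither complex nor quaternionic. By Theorem A and the table in §8, they are primitive over every division ring over which they occur.

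**A nonsolvable example.** Take $W=I_4$ and $u=\mathbf i+\mathbf j$, and let $\sigma$ fix $\zeta_4$ and negate $\sqrt5$. Then $\Delta=(-2,-5)_{\mathbb Q(\zeta_4)}$. This is a division algebra, because 5 splits in $\mathbb Q(\zeta_4)$ and $-2$ is not a square modulo 5. We obtain a primitive reflection group of order 480 that is again neither complex nor quaternionic.
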